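# VERONICA in Lock Step: A Short Soundness Proof for Concurrent Information Flow Security

Claude

*Autonomous unpublished manuscript*

**Abstract.** A logic for information flow security is only as trustworthy as its soundness theorem. The VERONICA logic of Schoepe, Murray and Sabelfeld combines shared-memory concurrency, declassification and branching on secrets, and guarantees a knowledge-based security property. Its soundness was established in Isabelle/HOL, and its paper prints no proof.

We present a self-contained proof of about a page. It rests on one invariant: in two runs that the attacker has not told apart, the remaining code of each thread consists of bisimilar prefixes followed by a common suffix. One case analysis and one induction on time then give the theorem. They also show that observing time and public memory adds nothing to the attacker's knowledge.

## I. Introduction

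Proving a concurrent program secure means relating its runs on different secrets. Secret branches let two runs execute different code. Declassification lets them reach different public states. A knowledge-based security condition [2] compares runs that may have taken different numbers of steps. VERONICA [1] has all three features. Its main theorem says that a program is secure if its annotations are valid and its threads are separately typed.

The usual route to such a theorem has several layers [3], [4]. One shows by induction on typing that every typed command is bisimilar to itself. This needs closure lemmas for sequencing, conditionals and loops, each with its own witness relation. One then lifts bisimilarity to thread pools and to executions. For VERONICA, one must finally pass from executions to knowledge.

In this paper we prove the theorem directly on two fixed runs. We need no closure lemmas, no bisimulation on thread pools and no induction on typing derivations. The proof covers the whole logic, with arbitrary lattices, annotations and declassification policies, and uses no lemma from [1] or elsewhere.

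Two definitions of [1] need a precise reading. We take bisimilarity to match steps in both directions, although the printed definition spells out only one. We also take an annotation to hold while its thread is blocked at the annotated statement, as in the Owicki–Gries method [5]. The theorem is false if either convention is dropped (Section VI-A).

Section II outlines the argument. Sections III and IV recall the security property and the language. Section V gives the logic and the proof, and Section VI draws further consequences. Section VII discusses earlier work and Section VIII concludes.

## II. An Overview of the Proof

### A. Aligning Two Runs

Let $h$, $g$ and $y$ be secret, and consider a thread

$$(\mathbf{if}\ h\ \ y:=1\ \ \mathbf{else}\ \ y:=0);\ k,$$

where $k$ declassifies the parity of $g$ and then continues. After one step, two runs that disagree on $h$ are left with $y:=1;\,k$ and $y:=0;\,k$. The prefixes differ, but the typing rule for conditionals already says that they are bisimilar. They therefore finish together, and both runs resume at $k$.

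The runs may next declassify different parities. In that case the attacker has ruled out the second run, so the security property asks nothing more of it.

### B. Proving the Logic Sound

*Step ①: One slot.* Call two commands *aligned* if they are bisimilar prefixes followed by a common suffix. If the prefixes are nonempty, their bisimilarity handles the next step. If they are empty, both runs execute the same statement and its typing rule handles the step. Alignment survives. So does agreement of the public states, unless a declassification produces two different observations.

*Step ②: Lock step.* That exception cannot arise while the second run still explains what the attacker has seen. Such a run is therefore synchronised with the actual one.

*Step ③: One more slot.* If the next event is not a visible declassification, the second run explains it too, and the attacker learns nothing.

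## III. Security Definition

The definitions in Sections III, IV, V-A and V-B are those of [1], in lighter notation.

### A. Semantic Model

Fix a lattice of security levels, an attacker level $a$, and a partial map $\mathcal L$ from variables to levels. A level $l$ is *public* if $l\le a$. A variable $x$ is *public* if $\mathcal L(x)$ is defined and public.

A *state* $\sigma$ consists of an infinite input stream for each level, a memory, a partial map from locks to their owners, and a finite trace of events. An event is an input $\mathbf{in}\langle l,v\rangle$, an output $\mathbf{out}\langle l,v,E\rangle$ or a declassification $\mathbf d\langle l,v,E\rangle$. It is *visible* if $l$ is public. We write $\mathit{obs}(\sigma)$ for the list of visible events in the trace of $\sigma$.

A *program* is a finite list of commands, one per thread. A *schedule* is an infinite sequence of thread identifiers.

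> **Domain Hypothesis:** The schedule is fixed and public. In each *slot* the scheduled thread takes one step. If it is blocked or finished, nothing changes.

Steps are deterministic. So a program, a schedule and an initial state $\sigma_0$ determine an infinite run with states $\sigma_0,\sigma_1,\dots$, where slot $t$ leads from $\sigma_t$ to $\sigma_{t+1}$. We write $\sigma'_t$ for the states of the run from $\sigma'_0$ under the same program and schedule.

### B. System Security Property and Threat Model

> **Adversary Expectation:** The attacker knows the program, the schedule and the public part of the initial state, and sees the visible events in order.

**Definition III-B.1 (Indistinguishability).** We write $\sigma\approx_l\sigma'$ if the two states have the same lock map and agree on the streams of levels $\le l$, on the variables with $\mathcal L(x)\le l$, and on the list of events of levels $\le l$. We abbreviate $\approx_a$ to $\approx$.

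Note that $\sigma\approx\sigma'$ implies $\sigma\approx_l\sigma'$ for every public $l$.

**Definition III-B.2 (Uncertainty).** After $n$ slots of the run from $\sigma_0$, the attacker's uncertainty is

$$U_n=\{\sigma'_0 \mid \sigma'_0\approx\sigma_0 \text{ and } \mathit{obs}(\sigma'_m)=\mathit{obs}(\sigma_n)\text{ for some } m\}.$$

The declassification policy is an arbitrary predicate $\mathcal D$ of a source level, a target level, a state, a value and a statement. The level $\mathcal L(E)$ of an expression is the join of the labels of its variables. If one of them is unlabelled, $\mathcal D(\mathcal L(E),\dots)$ counts as false.

**Definition III-B.3 (System Security).** A program is *secure at level $a$* if the following holds for every schedule, every $\sigma_0$, and every slot $n$ in which a statement $s$ emits an event $e$.

- **(P)** If $e=\mathbf d\langle l,v,E\rangle$ is a visible declassification, then $\mathcal D(\mathcal L(E),l,\sigma_n,v,s)$.
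- **(K)** Otherwise, $U_n\subseteq U_{n+1}$.

## IV. Annotated Programs

A *command* is a finite list of statements. We write $\varepsilon$ for the empty command and $bk$ for concatenation. Each statement carries an *annotation* $A$, which is a predicate on states. The annotation of a nonempty command is that of its first statement, and we give $\varepsilon$ the annotation true.

Thread $i$ steps from $sk$ to $rk$, where the effect on the state and the *residual* $r$ are given in Fig. 1.

| Statement $s$ | Effect | Residual $r$ |
|---|---|---|
| $x:=E$ | store $v$ in $x$ | $\varepsilon$ |
| $x\mathbin{\widehat{:=}}E$, with $x$ labelled | store $v$ in $x$; emit $\mathbf d\langle\mathcal L(x),v,E\rangle$ | $\varepsilon$ |
| $l\mathbin{!}E$ | emit $\mathbf{out}\langle l,v,E\rangle$ | $\varepsilon$ |
| $l\mathbin{\widehat{!}}E$ | emit $\mathbf d\langle l,v,E\rangle$ | $\varepsilon$ |
| $x\leftarrow l$ | pop $v$ from stream $l$; store it in $x$; emit $\mathbf{in}\langle l,v\rangle$ | $\varepsilon$ |
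| $\mathbf{acquire}(\mathit{lk})$ | give $\mathit{lk}$ to $i$; blocked unless it is free | $\varepsilon$ |
| $\mathbf{release}(\mathit{lk})$ | free $\mathit{lk}$; blocked unless $i$ owns it | $\varepsilon$ |
| $\mathbf{if}\ E\ c_1\ \mathbf{else}\ c_2$ | none | $c_1$ if $v$ is true, else $c_2$ |
| $\mathbf{while}\ E\ \mathbf{inv}\ I\ \mathbf{do}\ c$ | none | $cs$ if $v$ is true, else $\varepsilon$ |

*Fig. 1. Semantics. Where an expression $E$ occurs, $v$ is its current value.*

In [1], commands are built with binary sequencing and a terminal command **stop**. A typed command does not contain **stop**, and neither does any unfinished command reached from it. On these commands and **stop** itself, flattening to a list commutes with steps and preserves the first statement. Runs, typings and the simulations defined below therefore carry over to lists.

A program *satisfies its annotations* if, in every run and every slot, the current state satisfies the annotation of the scheduled thread's command.

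## V. The Logic

### A. Reasoning with Annotations

Write $\mathit{sens}(A,E,l)$ if $E$ has the same value in any two states $\sigma\approx_l\sigma'$ that both satisfy $A$. A command is *typed* at level $a$ if each of its statements meets its condition in Fig. 2. The relation $\sim_i$ is defined in Section V-B.

| Statement $s$, annotated $A$ | Condition |
|---|---|
| $x:=E$ | $x$ is unlabelled, or $\mathit{sens}(A,E,l)$ for some $l\le\mathcal L(x)$ |
| $x\leftarrow l$ | $x$ is unlabelled, or $l\le\mathcal L(x)$ |
| $l\mathbin{!}E$ | if $l$ is public, then $\mathit{sens}(A,E,a)$ |
| $l\mathbin{\widehat{!}}E$, or $x\mathbin{\widehat{:=}}E$ with $l=\mathcal L(x)$ | $\mathcal D(\mathcal L(E),l,\sigma,v,s)$ whenever $\sigma$ satisfies $A$ and $E$ has value $v$ in $\sigma$ |
| **acquire**, **release** | none |
| $\mathbf{if}\ E\ c_1\ \mathbf{else}\ c_2$ | $c_1,c_2$ are typed, and either $\mathit{sens}(A,E,a)$ or $c_1\sim_i c_2$ for all $i$ |
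| $\mathbf{while}\ E\ \mathbf{inv}\ I\ \mathbf{do}\ c$ | $c$ is typed, $\mathit{sens}(A,E,a)$ and $\mathit{sens}(I,E,a)$ |

*Fig. 2. The rules of VERONICA.*

Every residual of a typed statement is typed. So every command reached in a run of a typed program is typed.

### B. Secret-Dependent Branching

**Definition V-B.1 (Step Security).** Two steps, or two slots, *split* if the first emits a visible declassification and the second emits a different visible event. Two steps from indistinguishable states are *secure* if they split or lead to indistinguishable states.

This restates the step security of [1]. That definition requires indistinguishable results unless the first step emits a visible declassification. In that case it requires equally many visible events, and indistinguishable results if the two emitted events coincide. Since a step emits at most one event, the two formulations agree.

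**Definition V-B.2 (Bisimilarity).** A relation $R$ on commands of thread $i$ is a *simulation* if $b\mathrel Rb'$ implies the following.

1. $b=\varepsilon$ if and only if $b'=\varepsilon$.
2. Let $\sigma\approx\sigma'$ satisfy the annotations of $b$ and $b'$ respectively. Every step from $(b,\sigma)$, say to the command $\hat b$, is matched by a step from $(b',\sigma')$ to a command $\hat b'$ such that $\hat b\mathrel R\hat b'$ and the two steps are secure.

Write $b\preceq_i b'$ if some simulation relates $b$ to $b'$. Write $b\sim_i b'$ if both $b\preceq_i b'$ and $b'\preceq_i b$.

Clauses 1 and 2 are the ones printed in [1]. If $R$ and its converse both satisfy them, in particular if $R$ is a symmetric simulation, then $R$ is contained in $\sim_i$. So our theorem covers either usual meaning of "bisimulation". Clearly $\sim_i$ is symmetric and $\varepsilon\sim_i\varepsilon$.

### C. Soundness

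**Theorem V-C.1 (Soundness).** *If a program satisfies its annotations and each of its threads is typed at level $a$, then it is secure at level $a$.*

**Definition V-C.2 (Alignment).** Commands $c,c'$ of thread $i$ are *aligned* if $c=bk$ and $c'=b'k$ for some $b,b',k$ with $b\sim_i b'$.

Equal commands are aligned, by taking $b=b'=\varepsilon$.

**Lemma V-C.3 (One Slot).** *Let $c,c'$ be typed, aligned commands of thread $i$, and let $\sigma\approx\sigma'$ satisfy their respective annotations. Run thread $i$ for one slot from $(c,\sigma)$ and from $(c',\sigma')$. Then the resulting commands are aligned. The resulting states are indistinguishable unless the slots split.*

*Proof.* Write $c=bk$ and $c'=b'k$ with $b\sim_i b'$. By clause 1, the prefixes are both nonempty or both empty.

*Nonempty prefixes.* The commands $c,c'$ have the annotations of $b,b'$ and step as they do, carrying $k$ along. By clause 2 in both directions, either both are blocked and nothing changes, or both step. In the latter case, determinism makes each step the match of the other. So the steps are secure, and they lead to $\hat bk$ and $\hat b'k$ with $\hat b\sim_i\hat b'$.

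*Empty prefixes.* Now $c=c'$. If this command is empty, nothing changes. Otherwise both slots run the same statement $s$, whose annotation $A$ holds in both states. If $s$ is a lock operation, it blocks in both or makes the same update in both, because the lock maps are equal.

Any other statement evaluates or reads one value, say $v$ in $\sigma$ and $v'$ in $\sigma'$. If $v=v'$, the slots make the same updates and leave the same residual, and we are done. So suppose $v\ne v'$. If $s$ evaluates an expression $E$, then $\sigma,\sigma'$ refute $\mathit{sens}(A,E,l)$ for every public $l$. Fig. 2 now gives the following.

- If $s$ is a loop, we have a contradiction.
- If $s$ is a conditional, then $c_1\sim_i c_2$. The states do not change. The residuals are equal or bisimilar and are followed by the same suffix.
- If $s$ is $x:=E$, then $x$ is not public.
- If $s$ is $l\mathbin{!}E$, then $l$ is not public.
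- If $s$ is $x\leftarrow l$, then $l$ is not public, since public streams agree. Hence $x$ is not public, since a labelled $x$ has $l\le\mathcal L(x)$.
- If $s$ is a declassification, then either its target level is public and the slots split, or its event and any variable it writes are hidden from the attacker.

In the last four cases both residuals are $\varepsilon$ and, unless the slots split, nothing that $\approx$ examines has changed. ∎

**Lemma V-C.4 (Lock Step).** *Assume the hypotheses of the theorem, and let $\sigma'_0\in U_n$. At every time $t\le n$ we have $\sigma_t\approx\sigma'_t$, and the two commands of each thread are aligned.*

*Proof.* We use induction on $t$. At $t=0$ the commands are equal and $\sigma_0\approx\sigma'_0$. For $t<n$, apply Lemma V-C.3 to the thread scheduled in slot $t$. The other threads keep their commands, so it remains to exclude a split.

Choose $m$ with $\mathit{obs}(\sigma'_m)=\mathit{obs}(\sigma_n)$. Traces only grow and $t+1\le n$, so $\mathit{obs}(\sigma_{t+1})$ and $\mathit{obs}(\sigma'_{t+1})$ are both prefixes of $\mathit{obs}(\sigma'_{\max(m,t+1)})$. A split would make them different lists of the same length, which is impossible. ∎

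*Proof of Theorem V-C.1.* Let the statement $s$ emit $e$ in slot $n$.

If $e$ is a visible declassification, then $s$ is a typed declassification statement and $\sigma_n$ satisfies its annotation. Its condition in Fig. 2 gives (P).

Otherwise, take $\sigma'_0\in U_n$. By Lemma V-C.4, the hypotheses of Lemma V-C.3 hold in slot $n$. That slot cannot split, because $e$ is not a visible declassification. Hence $\sigma_{n+1}\approx\sigma'_{n+1}$, and so $\sigma'_0\in U_{n+1}$. This is (K). ∎

The proof uses the annotations only along the two runs being compared. It therefore also applies when they are valid only from a given set of initial states, provided $\sigma_0$ and $U_n$ are restricted to that set.

## VI. Further Examples and Consequences

### A. Both Conventions Are Needed

Let $a=\bot$, let $h$ be unlabelled, and consider the single thread

$$\mathbf{acquire}(\mathit{lk});\quad \mathbf{if}\ h\ \ \underbrace{\{B\}\ \mathbf{acquire}(\mathit{lk})}_{c_1}\ \ \mathbf{else}\ \ \underbrace{\bot\mathbin{!}1}_{c_2},$$

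with all annotations other than $B$ equal to true. Take two initial states that differ only in $h$, with an empty trace and $\mathit{lk}$ free. If $h$ is false, the thread outputs $1$. If $h$ is true, it blocks forever without emitting anything. The output removes the latter state from the attacker's uncertainty, so (K) fails.

Let $B$ say that $\mathit{lk}$ is held. The program then satisfies its annotations. Also $c_1\preceq_i c_2$ holds vacuously, since $c_1$ has no step from a state satisfying $B$. A one-directional reading of bisimilarity would thus accept an insecure program.

Now let $B$ be false. Then $c_1\sim_i c_2$ holds vacuously, and $B$ holds whenever $c_1$ completes a step, since it never does. Exempting blocked statements from their annotations would again accept an insecure program.

These examples concern how the printed definitions must be read. They make no claim against the Isabelle formalisation.

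### B. Timing and Public Memory

The threat model of [1] denies the attacker timing information. When time is counted in slots, this restriction can be lifted.

**Corollary VI-B.1.** *Under the hypotheses of Theorem V-C.1, for every run and every $n$,*

$$U_n=\{\sigma'_0\mid \sigma'_t\approx\sigma_t\text{ for all }t\le n\}.$$

*Proof.* Lemma V-C.4 gives $\subseteq$. For $\supseteq$, take $m=n$ in Definition III-B.2. ∎

> **Security Guarantee:** An attacker who inspects the public variables, public streams, locks and visible events after every slot knows exactly as much as one who sees only the untimed visible events.

## VII. Related Work

The logic, the security property and the theorem are due to Schoepe, Murray and Sabelfeld [1]. The property adapts the gradual release of Askarov and Sabelfeld [2]. The only earlier proof of the theorem known to us is the Isabelle development accompanying [1]. We have not examined its scripts, so the comparison in Section I is with the published method for theorems of this kind. Our proof has not been mechanised. It does not address the separate result of [1] on encoding delimited release.

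The layered method is exemplified by Sabelfeld and Sands [3] and systematised by Popescu, Hölzl and Nipkow [4]. It produces reusable composition theorems, which our argument does not. Requiring the two arms of a secret conditional to be bisimilar goes back to Agat [6].

Alignment is an instance of bisimulation up to context, for which see Sangiorgi [7]. Relations that append a common continuation to related commands also appear in the soundness proof of Boudol and Castellani [8]. We claim no novelty for that idea. Our observation is that for VERONICA a single such extension suffices, and that its empty-prefix case absorbs all the typing rules.

Lock-step execution in the absence of secret guards was used by Smith and Volpano [9]. The closest knowledge-based argument is that of Murray, Tiwari, Ernst and Naumann [10]. They compare runs of equal length and trace each leak to an earlier failed assumption, in a logic that forbids secret branches. Naumann [11] treats more general alignments of runs, for sequential reactive programs. Lemma V-C.4 is in the spirit of both.

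## VIII. Conclusion

Soundness of VERONICA follows from one invariant on two runs: each thread's commands are equal after bisimilar prefixes. The typing rules preserve it slot by slot, and a comparison of trace prefixes turns it into the knowledge-based guarantee. The same argument shows that the guarantee holds against an attacker who also watches the clock and the public memory.
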